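# Existence of Weak Solutions for a Sharp Crack Model for Thermal Fracture with Insulating Cracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal stresses drive cracks through a brittle body, and open cracks in turn obstruct the flow of heat. We study quasistatic crack growth in finite elasticity, coupled to the heat equation in the unknown cracked body with a no-flux condition on the crack faces. We prove that weak solutions exist on arbitrary time intervals and in every dimension, with no restriction on the path, topology or regularity of the crack. The crack is globally stable and satisfies the exact energy balance. The no-flux condition holds for all test functions generated by the present and past deformations, and it is the classical condition on uniformly open Lipschitz pieces of the crack. The proof passes to the limit in a staggered time discretization. Its main point is that stability prevents the approximating cracks from acting as a Neumann sieve where they have opened.

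## 1 Introduction and Main Result

Brittle solids often break under thermal load alone. Quenched ceramics and cooling rock are familiar examples, and drying leads to the same equations with moisture in place of temperature. A model has to account for three effects. Heat is conducted through the body, the nonuniform temperature causes stresses which create and advance cracks, and open cracks obstruct the conduction. The domain of the heat equation is therefore itself an unknown. For computations with sharp insulating cracks we refer to [11, 22], and for computations with smeared cracks to [3].

The variational theory of Francfort and Marigo [14] selects the crack path by energy minimization. Without temperature, evolutions are known to exist for planar cracks with a bounded number of components [10, 4], in antiplane shear [13], in finite elasticity [7, 9] and in planar linearized elasticity [15]. The existence results known to us that include a heat equation either replace the crack by a damage variable [18] or confine it to a given interface [20, 21]. For arbitrary growing cracks that are given in advance, the wave equation was solved in [8].

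For an unknown sharp crack, the obstacle is that Neumann problems are unstable under convergence of cracks. In three dimensions, a plane perforated by holes of radius $\varepsilon^2$ at distance $\varepsilon$ is almost complete in area, but it transmits a finite heat flux as $\varepsilon\to0$. This is the Neumann sieve [19]. The jump transfer of [13], on which the variational theory rests, closes such holes at a small cost in area; see also [16]. This does not help with a heat equation, whose test functions must not jump across the holes at all.

The same obstacle arises for parabolic evolutions of the Mumford–Shah functional. There the Neumann condition was obtained for connected planar cracks [6, 5]. For general cracks, [6, 2] obtain the equation only with test functions that do not jump, which says nothing about insulation.

In this paper we prove what is, to our knowledge, the first existence result for an unprescribed sharp crack coupled to heat conduction in the cracked body. As in [11, 22], the heat generated by the deformation is neglected, so that the mechanics acts on the temperature through the crack.

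Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and write $\mathcal H=\mathcal H^{d-1}$. A *crack* is a rectifiable Borel set $\Gamma\subset\overline\Omega$ with $\mathcal H(\Gamma)<\infty$. We look for a temperature $\theta$, a deformation $y$ with values in $\mathbb R^m$ and increasing cracks $\Gamma(t)$, $0\le t\le T$, such that

$$\partial_t\theta=\operatorname{div}(K\nabla\theta)\quad\text{in }\Omega\setminus\Gamma(t),\tag{1.1}$$

$$K\nabla\theta\cdot\nu=0\quad\text{on both faces of }\Gamma(t)\cap\Omega,\tag{1.2}$$

$$K\nabla\theta\cdot\nu=\beta(\theta_e-\theta)\quad\text{on }\partial\Omega,\tag{1.3}$$

$$\operatorname{div}\partial_FW(x,\nabla y,\theta)=\partial_yG(x,y)\quad\text{in }\Omega\setminus\Gamma(t),\tag{1.4}$$

$$\partial_FW(x,\nabla y,\theta)\nu=0\ \text{ on }\Gamma(t),\qquad y=g(t)\ \text{ on }\partial\Omega\setminus\Gamma(t).\tag{1.5}$$

Here $K$ is the conductivity, $\beta$ a heat transfer coefficient, $\theta_e$ the ambient temperature, $W$ the free energy density and $G$ the potential of the body forces. Heat capacity and toughness are normalized to one. The traction-free part of $\partial\Omega$ is included in the initial crack $\Gamma_0$.

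Fix an open ball $U\supset\overline\Omega$ and $p\ge2$. We write $y=g+u$, where $u$ belongs to

$$\mathcal U=\{u\in GSBV^p(U)^m\cap L^p(U)^m:\ u=0\text{ a.e. in }U\setminus\Omega\}.$$

The jump set $J_u$ then includes the part of $\partial\Omega$ on which $y\neq g$. All function spaces are recalled in Section 2. For a *load* $\ell=(g,\theta)$ the bulk energy is

$$\mathcal F(u,\ell)=\int_\Omega W(x,\nabla u+\nabla g,\theta)+G(x,u+g)\,dx.$$

Its derivative with respect to the load is

$$\langle\mathcal F'(u,\ell),(h,\eta)\rangle=\int_\Omega\partial_FW:\nabla h+\partial_yG\cdot h+S(u,\ell)\,\eta\,dx,\qquad S(u,\ell):=\partial_\theta W(x,\nabla y,\theta).$$

A pair $(u,\Gamma)$ with $u\in\mathcal U$ and $J_u\subset\Gamma$ is called *stable for* $\ell$ if

$$\mathcal F(u,\ell)\le\mathcal F(v,\ell)+\mathcal H(J_v\setminus\Gamma)\qquad\text{for all }v\in\mathcal U.\tag{1.6}$$

This contains (1.4)–(1.5). Following [14], the crack is determined by stability together with a balance law for the total energy. With $\ell(t)=(g(t),\theta(t))$ and $E(t)=\mathcal F(u(t),\ell(t))+\mathcal H(\Gamma(t))$, this law is

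$$E(t)=E(0)+\int_0^t\langle\mathcal F'(u(s),\ell(s)),\dot\ell(s)\rangle\,ds.\tag{1.7}$$

The temperature will lie in the space $V(\Gamma(t))$ of finite-energy functions that jump only on $\Gamma(t)$. For bounded $\phi\in V(\Gamma(t))$ we put

$$N_t(\phi)=\int_\Omega\partial_t\theta\,\phi+K\nabla\theta\cdot\nabla\phi\,dx+\int_{\partial\Omega}\beta(\theta-\theta_e)\phi\,d\mathcal H.$$

Let $\mathcal V(t)$ be the smallest closed subspace of $V(\Gamma(t))$ with the following two properties:

- It contains $V(\Gamma_0)$ and the components of $y(s)$ for all $s\le t$.
- It contains $\Phi(v_1,\dots,v_k)$ whenever it contains $v_1,\dots,v_k$ and $\Phi\in C^1(\mathbb R^k)$ has bounded gradient.

Typical elements are $\Phi(x,y(s_1,x),\dots,y(s_k,x))$. They may jump wherever the crack has been opened.

**Definition 1.1.** A triple $(u,\Gamma,\theta)$ is a *weak solution* with initial values $(u_0,\Gamma_0,\theta_0)$ if it takes these values at $t=0$, if

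$$\theta\in H^1(0,T;L^2(\Omega))\cap L^\infty((0,T)\times\Omega),\qquad\theta(t)\in V(\Gamma(t))\ \text{for all }t,\qquad\sup_t\|\nabla\theta(t)\|_2<\infty,$$

and if the following conditions hold.

i) For every $t$, $\Gamma(t)$ is the essential union of $\Gamma_0$ and the sets $J_{u(s)}$, $s\le t$. In particular, the crack is increasing.

ii) For every $t$, the pair $(u(t),\Gamma(t))$ is stable for $\ell(t)$.

iii) The integrand in (1.7) belongs to $L^1(0,T)$, and (1.7) holds for every $t$.

iv) For almost every $t$ we have $N_t(\theta(t))\le0$ and

$$N_t(\phi)=0\qquad\text{for all }\phi\in\mathcal V(t)\cap L^\infty(\Omega).\tag{1.8}$$

**Assumption 1.2.** Let $I\subset\mathbb R$ be a compact interval. The functions $W\colon\Omega\times\mathbb R^{m\times d}\times I\to\mathbb R$ and $G\colon\Omega\times\mathbb R^m\to\mathbb R$ are measurable in $x$ and $C^1$ in the other variables. There are $a,b>0$ such that $F\mapsto W(x,F,\theta)-a|F|^p$ is quasiconvex and

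$$2a|F|^p-b\le W\le b(1+|F|^p),\qquad|\partial_FW|\le b(1+|F|^{p-1}),\qquad|\partial_\theta W|\le b(1+|F|^{p/2}),$$

$$a|y|^p-b\le G\le b(1+|y|^p),\qquad|\partial_yG|\le b(1+|y|^{p-1}).$$

The matrix field $K\in L^\infty(\Omega)^{d\times d}$ is symmetric and uniformly positive definite. The coefficient $\beta\in L^\infty(\partial\Omega)$ is nonnegative and vanishes outside $\Gamma_0$. Finally, $g\in W^{1,1}(0,T;W^{1,p}(\Omega)^m)$, and $\theta_e\in W^{1,1}(0,T;L^2(\partial\Omega))$ takes values in $I$.

A frame-indifferent example with thermal expansion is $W=|F|^p+\lambda(\det F-\alpha(\theta))^2$, where $m=d$, $p\ge2d$, $\lambda>0$ and $\alpha\in C^1(I)$. As in [7], the growth of $G$ keeps detached fragments from escaping to infinity. The potential may vanish for $y$ in an arbitrarily large ball.

We can now state the existence theorem.

**Theorem 1.3 (Existence of weak solutions).** *Let $0<T<\infty$ and let Assumption 1.2 hold. Let $\theta_0\in V(\Gamma_0)$ take values in $I$, and let $(u_0,\Gamma_0)$ be stable for $(g(0),\theta_0)$. Then there is a weak solution with these initial values, and its temperature takes values in $I$.*

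Any given crack can be enlarged to a stable initial state by one minimization; see Section 4. The next proposition relates (1.8) to (1.2). We write $[\phi]$ for the jump of $\phi$ with respect to a fixed measurable unit normal on $\Gamma(t)$.

**Proposition 1.4.** *Consider a weak solution and a time $t$ at which (1.8) holds.*

*i) Suppose that the heat flux across the crack has an integrable density. That is, for some $h\in L^1(\Gamma(t)\cap\Omega;\mathcal H)$,*

$$N_t(\phi)=\int_{\Gamma(t)\cap\Omega}h\,[\phi]\,d\mathcal H\qquad\text{for all bounded }\phi\in V(\Gamma(t)).$$

*Then $h=0$ a.e. on $\Omega\cap\Gamma(t)\setminus\Gamma_0$ and on the jump set of each element of $V(\Gamma_0)$. In particular, $h=0$ if $\Gamma_0\cap\Omega$ is empty or is such a jump set.*

*ii) Let a Lipschitz graph $\Sigma$ divide an open set $B\subset\Omega$ into Lipschitz domains $B^\pm$, and let $\Gamma(t)\cap B\subset\Sigma$. Suppose that $|[y(s)]|\ge\delta>0$ a.e. on $\Sigma\cap B$ for some $s\le t$. Then $N_t(\phi)=0$ for every bounded $\phi\in V(\Gamma(t))$ with compact support in $B$. Thus the usual weak Neumann condition holds on both faces of $\Sigma\cap B$.*

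**Remark.** We do not prove (1.8) for every bounded element of $V(\Gamma(t))$. In view of Proposition 1.4, what is not excluded is a singular flux, without an integrable density, through points at which the crack has not opened. Our hypotheses also do not cover linearized elasticity or the non-interpenetration constraint of [9].

**Remark.** The limit passage for the crack uses the tools of [13, 7], and the coupling raises two further difficulties.

The first is the sieve effect. We show that stability forces the discrete deformations to converge strongly. They jump only on the discrete cracks, so functions of them are admissible test functions for the discrete heat equations. No hole has to be closed.

The second is the thermal power $\int S\,\partial_t\theta\,dx$. The factor $\partial_t\theta$ converges only weakly, and $S$ may oscillate in time because minimizers are not unique. We use that $S$ is compact in space at each time, whereas $\partial_t\theta$ is compact in time when paired with a fixed smooth function.

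## 2 Preliminaries

**Notation:** Inclusions and equalities of cracks are understood up to $\mathcal H$-null sets. The essential union of a family of subsets of a crack is a countable subunion of maximal measure. It contains each member of the family. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$, $\|\cdot\|_q$ for the $L^q$-norm, and $T_M$ for componentwise truncation at level $M$. The closed $\delta$-neighborhood of a compact set $C$ is $C_\delta$. Constants $c$ may change from line to line.

**Function spaces:** For $SBV$ and $GSBV$ see [1]. For $1<q<\infty$, the spaces $SBV^q$ and $GSBV^q$ consist of those functions for which $\nabla v\in L^q$ and $\mathcal H(J_v)<\infty$, where $\nabla v$ is the approximate gradient. They are vector spaces, membership can be checked componentwise, and bounded $GSBV^q$ functions belong to $SBV^q$ [7, Section 2]. A sequence converges *weakly in* $SBV^q$ if it converges a.e., the gradients converge weakly in $L^q$, and $\|v_n\|_\infty+\mathcal H(J_{v_n})$ is bounded.

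The following results of Ambrosio and Kristensen [1, 17] are stated in this form in [7, Theorems 2.7 and 2.8].

**Theorem 2.1.** *Let $A\subset\mathbb R^d$ be bounded and open, and let $v_n\in GSBV^q(A)^m$ with $\|v_n\|_1+\|\nabla v_n\|_q+\mathcal H(J_{v_n})\le c$. Then, along a subsequence, $v_n\to v\in GSBV^q(A)^m$ a.e. and $\nabla v_n\rightharpoonup\nabla v$ in $L^q$. Along such a sequence,*

$$\mathcal H(J_v\setminus D)\le\liminf_n\mathcal H(J_{v_n}\setminus D),\qquad\int_Af(x,\nabla v)\,dx\le\liminf_n\int_Af(x,\nabla v_n)\,dx.$$

*Here $D$ is any Borel set with $\mathcal H(D)<\infty$, and $f$ is any Carathéodory function that is quasiconvex in $F$ and satisfies $c^{-1}|F|^q-c\le f\le c(1+|F|^q)$.*

As in [8], we define

$$V(\Gamma)=\{\phi\in GSBV^2(\Omega)\cap L^2(\Omega):J_\phi\subset\Gamma\}.$$

By Theorem 2.1, the map $\phi\mapsto(\phi,\nabla\phi)$ identifies $V(\Gamma)$ with a closed subspace of $\mathbb H=L^2(\Omega)\times L^2(\Omega)^d$. It contains $H^1(\Omega)$.

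If $\Phi\in C^1(\mathbb R^k)$ has bounded gradient and $v\in V(\Gamma)^k$, then $\Phi(v)\in V(\Gamma)$ and $\nabla(\Phi(v))=D\Phi(v)\nabla v$. This follows by truncation from the chain rule in $BV$. The formula shows that composition with $\Phi$ preserves convergence in $\mathbb H$, even if the cracks vary.

We also use the set convergence of [7, Definition 4.1]. Cracks $\Gamma_n$ of bounded measure $\sigma^p$*-converge* to $\Gamma^*$ if the following two conditions hold:

(a) If $v_j\to v$ weakly in $SBV^p(U)$ and $J_{v_j}\subset\Gamma_{n_j}$ with $n_j\to\infty$, then $J_v\subset\Gamma^*$.

(b) There are $w_n\to w$ weakly in $SBV^p(U)$ with $J_{w_n}\subset\Gamma_n$ and $J_w=\Gamma^*$.

**Theorem 2.2** ([7, Theorem 4.8]). *Let $t\mapsto\Gamma_n(t)$, $t\in[0,T]$, be increasing families of cracks with uniformly bounded measure. Then there are a subsequence and an increasing family $\Gamma^*(t)$ such that $\Gamma_n(t)$ $\sigma^p$-converges to $\Gamma^*(t)$ for every $t$.*

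**Theorem 2.3** (Jump transfer, [13, Theorem 2.1]). *Let $w_n\to w$ weakly in $SBV^p(U)$, let $J_{w_n}\subset\overline\Omega$, and let $|\nabla w_n|$ converge weakly in $L^1(U)$. For every $v\in SBV^p(U)$ there are $v_n\in SBV^p(U)$ with $v_n=v$ in $U\setminus\overline\Omega$ such that $v_n\to v$ in $L^1$, $\nabla v_n\to\nabla v$ in $L^p$, and*

$$\mathcal H\big((J_{v_n}\setminus J_{w_n})\setminus(J_v\setminus J_w)\big)\to0.$$

Loads are regarded as elements of $Z=W^{1,p}(\Omega)^m\times L^2(\Omega)$ whose second component takes values in $I$. By Assumption 1.2 and the continuity of Nemytskii operators, $\mathcal F\in\mathbb R$, $\mathcal F'\in Z'$ and $S\in L^2(\Omega)$ are continuous with respect to strong convergence of $(u,\nabla u)$ in $L^p$ and of $\ell$ in $Z$. They are also bounded on bounded sets. Hence

$$|\mathcal F(u,\ell)-\mathcal F(u,\tilde\ell)|\le c\|\ell-\tilde\ell\|_Z\quad\text{on bounded sets}.\tag{2.1}$$

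For fixed $u$ and an absolutely continuous path of loads, the function $t\mapsto\mathcal F(u,\ell(t))$ is absolutely continuous. At every time at which $\dot\ell(t)$ exists,

$$\tfrac{d}{dt}\mathcal F(u,\ell(t))=\langle\mathcal F'(u,\ell(t)),\dot\ell(t)\rangle.\tag{2.2}$$

The next lemma deals with cracks that lose no area in the limit.

**Lemma 2.4.** *Let $\Gamma_n$ and $\Gamma$ be cracks containing $\Gamma_0$ such that*

$$\limsup_n\mathcal H(C\cap\Gamma_n\setminus\Gamma_0)\le\mathcal H(C\cap\Gamma\setminus\Gamma_0)\quad\text{for every compact set }C.\tag{2.3}$$

*Let $\phi_n\in V(\Gamma_n)$ satisfy $\|\phi_n\|_\infty+\|\nabla\phi_n\|_2\le c$ and $\phi_n\to\phi$ in $L^2(\Omega)$. Then $\phi\in V(\Gamma)$, $\nabla\phi_n\rightharpoonup\nabla\phi$ in $L^2$, and the traces converge in $L^2(\Gamma_0\cap\partial\Omega)$.*

*Proof.* Theorem 2.1 gives $\phi\in SBV^2(\Omega)$ and the weak convergence of the gradients. Let $C\subset J_\phi\setminus\Gamma$ be compact. Apply Theorem 2.1 with $D=\Gamma_0$ in the interior of $\Omega\cap C_\delta$, and then use (2.3). This gives $\mathcal H(C)\le\mathcal H(C_\delta\cap\Gamma\setminus\Gamma_0)$. The right-hand side tends to zero as $\delta\to0$, so $J_\phi\subset\Gamma$.

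Now let $C\subset\Gamma_0\cap\partial\Omega$ be compact. Choose a smooth function $0\le\zeta\le1$ that equals one on $C$ and is supported in $C_\delta$. The trace inequality in $BV(\Omega)$, applied to $\zeta(\phi_n-\phi)$, yields

$$\int_C|\phi_n-\phi|\,d\mathcal H\le c(\delta)\|\phi_n-\phi\|_1+c|C_\delta|^{1/2}+c\,\mathcal H\big(\Omega\cap C_\delta\cap(\Gamma_n\cup\Gamma)\big).$$

By (2.3), the upper limit of the last measure is at most

$$\mathcal H(\Omega\cap C_\delta\cap\Gamma_0)+2\mathcal H(C_\delta\cap\Gamma\setminus\Gamma_0).$$

This tends to zero as $\delta\to0$, because $C\cap\Omega=\emptyset$ and $C\subset\Gamma_0$. So the traces converge in $L^1(C)$. Inner regularity of $\mathcal H$ on $\Gamma_0\cap\partial\Omega$ and the uniform bound complete the proof. ∎

## 3 Existence of Weak Solutions for the Thermal Fracture Model

We approximate the problem by alternating between heat conduction with a frozen crack and crack growth with a frozen temperature. Let $\tau=T/n$ and $t_k=k\tau$. For $t\in[t_{k-1},t_k)$ put $\underline t_n=t_{k-1}$ and $\overline t_n=t_k$. For $t=T$ let both equal $T$.

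**Theorem 3.1 (Approximate solutions).** *For every $n$ there is a triple $(u_n,\Gamma_n,\theta_n)$ with initial values $(u_0,\Gamma_0,\theta_0)$ such that $u_n$ and $\Gamma_n$ are constant on each $[t_{k-1},t_k)$ and $\theta_n$ is continuous and piecewise affine in time. With $\bar\theta_n(t)=\theta_n(\overline t_n)$ and $\ell_n=(g,\theta_n)$, it has the following properties.*

*i) The cracks $\Gamma_n(t)$ increase with $t$, and $(u_n(t),\Gamma_n(t))$ is stable for $\ell_n(\underline t_n)$. The functions $\theta_n(t)$ and $\bar\theta_n(t)$ belong to $V(\Gamma_n(t))$ and take values in $I$.*

*ii) For $t\notin\{t_0,\dots,t_n\}$ and all bounded $\phi\in V(\Gamma_n(t))$,*

$$(\partial_t\theta_n(t),\phi)+\int_\Omega K\nabla\bar\theta_n(t)\cdot\nabla\phi\,dx+\int_{\partial\Omega}\beta\big(\bar\theta_n(t)-\theta_e(\overline t_n)\big)\phi\,d\mathcal H=0.\tag{3.1}$$

*iii) The energy $E_n(t)=\mathcal F(u_n(t),\ell_n(\underline t_n))+\mathcal H(\Gamma_n(t))$ satisfies*

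$$E_n(t)\le E(0)+\int_0^{\underline t_n}\langle\mathcal F'(u_n,\ell_n),\dot\ell_n\rangle\,ds.\tag{3.2}$$

*iv) With $c$ independent of $n$ and $t$,*

$$\|u_n(t)\|_p+\|\nabla u_n(t)\|_p+\mathcal H(\Gamma_n(t))+\|\nabla\theta_n(t)\|_2+\|\partial_t\theta_n\|_{L^2((0,T)\times\Omega)}\le c.\tag{3.3}$$

The proof is given in Section 4. The source of compactness for the deformations is the next lemma. Its stability statement follows [13, 7]. The use of strict quasiconvexity to turn convergence of energies into strong convergence is classical, cf. [12].

**Lemma 3.2.** *Let $\Gamma_n\supset\Gamma_0$ be cracks that $\sigma^p$-converge to $\Gamma^*$, and let $\ell_n\to\ell=(g,\theta)$ in $Z$. Suppose that $(u_n,\Gamma_n)$ is stable for $\ell_n$. Then every subsequence has a further subsequence along which*

$$u_n\to u,\qquad\nabla u_n\to\nabla u\qquad\text{strongly in }L^p.$$

*Moreover, $(u,\Gamma^*\cup\Gamma_0)$ is stable for $\ell$.*

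*Proof.* Put $\Lambda=\Gamma^*\cup\Gamma_0$. Taking $v=0$ in (1.6) bounds $u_n$ and $\nabla u_n$ in $L^p$. By Theorem 2.1 we may assume that $u_n\to u\in\mathcal U$ a.e. and $\nabla u_n\rightharpoonup\nabla u$. Property (a), applied to the truncated components, gives $J_u\subset\Gamma^*$. Let $w_n$ be as in (b). After a further extraction, $|\nabla w_n|$ converges weakly in $L^1$.

Let $v\in\mathcal U$ be bounded. Apply Theorem 2.3 to each component and truncate the result at a level $M>\|v\|_\infty$. We obtain $v_n\in\mathcal U$ with $(v_n,\nabla v_n)\to(v,\nabla v)$ in $L^p$. Since $J_{w_n}\cup\Gamma_0\subset\Gamma_n$,

$$\limsup_n\mathcal H(J_{v_n}\setminus\Gamma_n)\le\mathcal H(J_v\setminus\Lambda).$$

Stability of $(u_n,\Gamma_n)$ and (2.1) now give

$$\limsup_n\mathcal F(u_n,\ell)\le\mathcal F(v,\ell)+\mathcal H(J_v\setminus\Lambda).\tag{3.4}$$

Applying this to $T_Mv$ and letting $M\to\infty$ extends (3.4) to all $v\in\mathcal U$.

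With $y_n=u_n+g$, write

$$\mathcal F(u_n,\ell)=\int_\Omega\big(W(x,\nabla y_n,\theta)-a|\nabla y_n|^p\big)dx+\int_\Omega\big(G(x,y_n)-a|y_n|^p\big)dx+a\|\nabla y_n\|_p^p+a\|y_n\|_p^p.$$

Each of the four terms is lower semicontinuous along our sequence. For the first this is Theorem 2.1, for the second it is Fatou's lemma, and the last two are powers of norms of weakly convergent sequences. By (3.4) with $v=u$, the upper limit of their sum is at most $\mathcal F(u,\ell)$. Hence each term converges. Uniform convexity of $L^p$ gives the strong convergence, and (3.4) becomes the stability of $(u,\Lambda)$. ∎

*Proof of Theorem 1.3.*

**Step 1: Compactness of the temperatures.** By (3.3), the maps $\theta_n\colon[0,T]\to L^2(\Omega)$ are uniformly Hölder continuous. By Theorem 2.1, their values lie in a fixed compact set. Along a subsequence, therefore,

$$\theta_n\to\theta\ \text{ in }C([0,T];L^2(\Omega)),\qquad\partial_t\theta_n\rightharpoonup\partial_t\theta\ \text{ in }L^2((0,T)\times\Omega).$$

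For every $t$ we also have $\bar\theta_n(t)\to\theta(t)$ in $L^2$. Theorem 2.1 then gives $\nabla\bar\theta_n(t)\rightharpoonup\nabla\theta(t)$ in $L^2$, with a bound independent of $t$. We put $\ell=(g,\theta)$.

Let $\mathcal D\subset C_c^\infty(\Omega)$ be countable and dense in $L^2(\Omega)$. For $\psi\in\mathcal D$, equation (3.1) reads

$$(\partial_t\theta_n(t),\psi)=-\int_\Omega K\nabla\bar\theta_n(t)\cdot\nabla\psi\,dx.$$

The right-hand side is uniformly bounded and converges for every $t$. Its limit must agree a.e. with the weak limit of the left-hand side. Thus $r_n=\partial_t\theta_n-\partial_t\theta$ satisfies, for almost every $t$,

$$(r_n(t),\psi)\to0\qquad\text{for all }\psi\in\mathcal D.\tag{3.5}$$

**Step 2: Limits of the cracks and of the test spaces.** By Theorem 2.2 we may assume that $\Gamma_n(t)$ $\sigma^p$-converges to $\Gamma^*(t)$ for every $t$. Put $\Lambda(t)=\Gamma^*(t)\cup\Gamma_0$. Theorem 2.1, applied to the functions in (b), shows that for every open $A\subset U$

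$$\mathcal H(A\cap\Lambda(t)\setminus\Gamma_0)\le\liminf_n\mathcal H(A\cap\Gamma_n(t)\setminus\Gamma_0).\tag{3.6}$$

For $z\in\mathbb H$ define

$$\rho_n(t,z)=\operatorname{dist}_{\mathbb H}\big(z,V(\Gamma_n(t))\big)\le\|z\|_{\mathbb H}.$$

This function is nonincreasing in $t$ and $1$-Lipschitz in $z$. We apply Helly's selection theorem for $z$ in a countable dense subset of $\mathbb H$ and take a diagonal subsequence. Along it,

$$\rho(t,z)=\lim_n\rho_n(t,z)\quad\text{exists for all }t\in[0,T]\text{ and all }z\in\mathbb H.\tag{3.7}$$

This subsequence is kept fixed from now on. Further extractions will depend on time.

**Step 3: The thermal power.** Put

$$S_n(t)=S(u_n(t),\ell_n(t)),\qquad P_n(t)=\langle\mathcal F'(u_n(t),\ell_n(t)),\dot\ell(t)\rangle.$$

The integrand in (3.2) equals $P_n+(S_n,r_n)$. We claim that

$$\int_0^T|(S_n,r_n)|\,dt\to0.\tag{3.8}$$

Fix $t$ such that (3.5) holds. The sequence $r_n(t)/(1+\|r_n(t)\|_2)$ is bounded in $L^2(\Omega)$ and tends to zero against $\mathcal D$. Hence it tends to zero weakly. Both $\ell_n(t)$ and $\ell_n(\underline t_n)$ converge to $\ell(t)$. By Lemma 3.2 and the continuity of $S$, the sequence $S_n(t)$ is therefore relatively compact in $L^2(\Omega)$. It follows that

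$$\omega_n(t):=\frac{|(S_n(t),r_n(t))|}{1+\|r_n(t)\|_2}\to0.$$

Since $\omega_n(t)\le\|S_n(t)\|_2\le c$, dominated convergence gives $\omega_n\to0$ in $L^2(0,T)$. The functions $1+\|r_n\|_2$ are bounded in $L^2(0,T)$, so (3.8) follows from the Cauchy–Schwarz inequality.

As in [7], let $P=\limsup_nP_n$. Since $|P_n|\le c\|\dot\ell\|_Z$, the function $P$ is integrable. By (3.2), (3.8) and Fatou's lemma,

$$\limsup_nE_n(t)\le E(0)+\int_0^tP\,ds\qquad\text{for every }t.\tag{3.9}$$

**Step 4: The deformation and the crack.** Put $u(0)=u_0$. For $t>0$, let $u(t)$ be a strong limit point of $u_n(t)$ as in Lemma 3.2. If $\dot\ell(t)$ exists, we take this limit point along a subsequence for which $P_n(t)\to P(t)$. Then

$$P(t)=\langle\mathcal F'(u(t),\ell(t)),\dot\ell(t)\rangle\quad\text{for a.e. }t.$$

All limit points of $u_n(t)$ minimize $\mathcal F(\cdot,\ell(t))$ among the functions in $\mathcal U$ that jump only on $\Lambda(t)$. They therefore have the same bulk energy, and along the whole sequence

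$$\mathcal F(u_n(t),\ell_n(\underline t_n))\to\mathcal F(u(t),\ell(t)).\tag{3.10}$$

Define $\Gamma(t)$ as the essential union of $\Gamma_0$ and the sets $J_{u(s)}$, $s\le t$. Then $J_{u(t)}\subset\Gamma(t)\subset\Lambda(t)$. Replacing $\Lambda(t)$ by the smaller set $\Gamma(t)$ only increases the right-hand side of (1.6). So $(u(t),\Gamma(t))$ is stable, and conditions i) and ii) of Definition 1.1 hold.

For $s<t$, stability at time $s$ with $v=u(t)$ gives

$$E(t)-E(s)\ge\mathcal F(u(t),\ell(t))-\mathcal F(u(t),\ell(s))\ge-c\int_s^t\|\dot\ell\|_Z\,dr.\tag{3.11}$$

Thus $E$ is the sum of a nondecreasing function and an absolutely continuous one. In particular, it is differentiable a.e. and $E(t)-E(0)\ge\int_0^tE'\,ds$. Divide the first inequality in (3.11) by $t-s$ and let $s\uparrow t$. By (2.2), we obtain $E'\ge P$ a.e. Together with (3.6), (3.10) and (3.9), this yields

$$E(0)+\int_0^tP\,ds\le E(t)\le\liminf_nE_n(t)\le\limsup_nE_n(t)\le E(0)+\int_0^tP\,ds.$$

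This proves (1.7). In view of (3.10), it also proves that $\mathcal H(\Gamma_n(t))\to\mathcal H(\Gamma(t))$.

Combining this convergence with (3.6) for $A=U\setminus C$, we see that $\Gamma_n(t)$ and $\Gamma(t)$ satisfy (2.3). By Lemma 2.4, for every $t$,

$$\theta(t)\in V(\Gamma(t)),\qquad\bar\theta_n(t)\to\theta(t)\ \text{ in }L^2(\Gamma_0\cap\partial\Omega).\tag{3.12}$$

**Step 5: Approximation of the test functions.** Fix $t$ and put

$$\mathcal R(t)=\{\phi\in V(\Gamma(t)):\rho(t,(\phi,\nabla\phi))=0\}.$$

These are the elements of $V(\Gamma(t))$ that are limits in $\mathbb H$, along the whole sequence, of functions $\phi_n\in V(\Gamma_n(t))$. The set $\mathcal R(t)$ is a closed subspace and contains $V(\Gamma_0)$. By the chain rule in Section 2, it is stable under composition with $C^1$-functions with bounded gradient.

Let $s\le t$. The components of $u_n(s)+g(s)$ belong to $V(\Gamma_n(s))\subset V(\Gamma_n(t))$. Since $p\ge2$, they converge in $\mathbb H$ to the components of $y(s)$ along a subsequence that depends on $s$. So the corresponding distances $\rho_n(t,\cdot)$ tend to zero along this subsequence. By (3.7), they tend to zero along the whole sequence. Hence $\mathcal R(t)$ contains the components of $y(s)$ for all $s\le t$. The minimality of $\mathcal V(t)$ gives

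$$\mathcal V(t)\subset\mathcal R(t).\tag{3.13}$$

**Step 6: The heat equation.** Almost every $t$ is not a node of any partition, satisfies (3.5), and satisfies $\liminf_n\|\partial_t\theta_n(t)\|_2<\infty$. The last property follows from (3.3) and Fatou's lemma. For such a $t$, choose a subsequence along which $\partial_t\theta_n(t)$ is bounded in $L^2(\Omega)$. By (3.5), it converges weakly to $\partial_t\theta(t)$.

Let $\phi\in\mathcal V(t)$ be bounded. By (3.13), there are $\phi_n\in V(\Gamma_n(t))$ that converge to $\phi$ in $\mathbb H$. Truncation at a level $M>\|\phi\|_\infty$ preserves this convergence, so we may assume that the $\phi_n$ are uniformly bounded. By Lemma 2.4, their traces converge in $L^2(\Gamma_0\cap\partial\Omega)$.

Insert $\phi_n$ into (3.1). Each volume integral pairs a weakly convergent sequence with a strongly convergent one. The boundary integral converges by (3.12), because $\beta$ vanishes outside $\Gamma_0$. We obtain $N_t(\phi)=0$.

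Finally, insert $\bar\theta_n(t)$ into (3.1). The gradient term is weakly lower semicontinuous and the other terms converge. Hence $N_t(\theta(t))\le0$, and $(u,\Gamma,\theta)$ is a weak solution. ∎

The proof also shows that, along a subsequence, the temperatures, bulk energies and crack areas of the staggered scheme converge at every time.

*Proof of Proposition 1.4.* Products of bounded elements of $\mathcal V(t)$ belong to $\mathcal V(t)$, because on a bounded set the product agrees with a $C^1$-function with bounded gradient.

i) Let $v\in\mathcal V(t)$ and $\zeta\in C_c^\infty(\Omega)$. Then $\zeta\arctan v$ is admissible in (1.8), and therefore

$$\int_{\Gamma(t)\cap\Omega}\zeta\,h\,[\arctan v]\,d\mathcal H=0.$$

Since $\zeta$ is arbitrary, $h=0$ a.e. on $J_v$. This applies to the elements of $V(\Gamma_0)$ and to the components of $y(s)$, $s\le t$. By Definition 1.1 i), countably many of the latter have jump sets that cover $\Omega\cap\Gamma(t)\setminus\Gamma_0$.

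ii) The restrictions of $y(s)$ and $\phi$ to $B^\pm$ are $H^1$-functions. Let $\tilde y\in H^1(\Omega)^m$ extend $y(s)|_{B^-}$, and let $\phi^\pm\in H^1(\Omega)\cap L^\infty(\Omega)$ extend $\phi|_{B^\pm}$. Choose $\chi\in C^1(\mathbb R^m;[0,1])$ with $\chi(0)=0$ and $\chi(z)=1$ for $|z|\ge\delta$.

The function $\eta=\chi(y(s)-\tilde y)$ belongs to $\mathcal V(t)$. It vanishes in $B^-$, and its trace on $\Sigma\cap B$ from $B^+$ equals one. Let $\zeta\in C_c^\infty(B)$ equal one near the support of $\phi$, and put

$$\psi=\zeta\big(\phi^-+\eta(\phi^+-\phi^-)\big)\in\mathcal V(t).$$

Both traces of $\phi-\psi$ on $\Sigma\cap B$ vanish. Hence $\phi-\psi\in H^1(\Omega)\subset\mathcal V(t)$. So $\phi\in\mathcal V(t)$, and (1.8) applies. ∎

## 4 Existence for the Approximate System

It remains to construct the time-discrete solutions. For bounded $\phi\in SBV^2(\Omega)$ put

$$\mathcal Q_k(\phi)=\frac12\int_\Omega K\nabla\phi\cdot\nabla\phi\,dx+\frac12\int_{\partial\Omega}\beta|\phi-\theta_e(t_k)|^2\,d\mathcal H.$$

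Starting from $(u^0,\Gamma^0,\theta^0)=(u_0,\Gamma_0,\theta_0)$, we choose successively

$$\theta^k\in\operatorname{argmin}\Big\{\frac1{2\tau}\|\phi-\theta^{k-1}\|_2^2+\mathcal Q_k(\phi):\ \phi\in V(\Gamma^{k-1})\cap L^\infty(\Omega)\Big\},\tag{4.1}$$

$$u^k\in\operatorname{argmin}\big\{\mathcal F(v,\ell^k)+\mathcal H(J_v\setminus\Gamma^{k-1}):\ v\in\mathcal U\big\}.\tag{4.2}$$

Here $\ell^k=(g(t_k),\theta^k)$, and the new crack is $\Gamma^k=\Gamma^{k-1}\cup J_{u^k}$.

**Lemma 4.1 (Solvability of the time-discrete problem).** *Let $\Gamma^{k-1}\supset\Gamma_0$ be a crack, and let $\theta^{k-1}\in V(\Gamma^{k-1})$ take values in $I$. Then (4.1) has a solution with values in $I$, problem (4.2) has a solution, and $(u^k,\Gamma^k)$ is stable for $\ell^k$.*

*Proof.* Since $\theta^{k-1}$ and $\theta_e$ take values in $I$, projecting $\phi$ onto $I$ does not increase the functional in (4.1). So there is a minimizing sequence with values in $I$. Its gradients are bounded in $L^2$. By Theorem 2.1 and Lemma 2.4 with a constant sequence of cracks, a subsequence converges to a minimizer.

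Along a minimizing sequence for (4.2), the quantities $\|v\|_p$, $\|\nabla v\|_p$ and

$$\mathcal H(J_v)\le\mathcal H(J_v\setminus\Gamma^{k-1})+\mathcal H(\Gamma^{k-1})$$

are bounded. Theorem 2.1 and Fatou's lemma yield a minimizer. For every $v\in\mathcal U$,

$$\mathcal F(u^k,\ell^k)+\mathcal H(\Gamma^k\setminus\Gamma^{k-1})\le\mathcal F(v,\ell^k)+\mathcal H(J_v\setminus\Gamma^{k-1})\le\mathcal F(v,\ell^k)+\mathcal H(J_v\setminus\Gamma^k)+\mathcal H(\Gamma^k\setminus\Gamma^{k-1}).$$

This is the asserted stability. ∎

*Proof of Theorem 3.1.* Lemma 4.1 applies inductively, because $\theta^k\in V(\Gamma^{k-1})\subset V(\Gamma^k)$. Put $(u_n,\Gamma_n)=(u^{k-1},\Gamma^{k-1})$ on $[t_{k-1},t_k)$ and $(u_n,\Gamma_n)(T)=(u^n,\Gamma^n)$. Let $\theta_n$ be the piecewise affine interpolant of the values $\theta^k$. Then i) holds, and (3.1) is the Euler–Lagrange equation of (4.1).

Since the crack only grows, $\theta^{k-1}$ is admissible in (4.1). Therefore

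$$\frac1{2\tau}\|\theta^k-\theta^{k-1}\|_2^2+\mathcal Q_k(\theta^k)\le\mathcal Q_k(\theta^{k-1})\le\mathcal Q_{k-1}(\theta^{k-1})+c\|\theta_e(t_k)-\theta_e(t_{k-1})\|_{L^2(\partial\Omega)}.$$

Summation gives the bounds for $\theta_n$ in (3.3), with a constant that does not depend on the cracks. Stability with $v=0$ gives the bounds for $u_n$.

Finally, we compare $u^k$ with $u^{k-1}$ in (4.2). By (2.2),

$$E_n(t_k)-E_n(t_{k-1})\le\mathcal F(u^{k-1},\ell^k)-\mathcal F(u^{k-1},\ell^{k-1})=\int_{t_{k-1}}^{t_k}\langle\mathcal F'(u_n,\ell_n),\dot\ell_n\rangle\,ds.$$

Summing over $k$ proves (3.2). By the bounds already obtained, the right-hand side of (3.2) is at most

$$E(0)+c\int_0^T\big(\|\dot g\|_{W^{1,p}}+\|\partial_t\theta_n\|_2\big)\,ds\le c.$$

Since $\mathcal F$ is bounded from below, $\mathcal H(\Gamma_n(t))\le c$. This completes (3.3). ∎

## References

[1] L. Ambrosio, N. Fusco, D. Pallara. *Functions of Bounded Variation and Free Discontinuity Problems.* Oxford University Press, 2000.

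[2] J.-F. Babadjian, V. Millot. Unilateral gradient flow of the Ambrosio–Tortorelli functional by minimizing movements. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 31, 2014.

[3] B. Bourdin, J.-J. Marigo, C. Maurini, P. Sicsic. Morphogenesis and propagation of complex cracks induced by thermal shocks. *Phys. Rev. Lett.* 112, 2014.

[4] A. Chambolle. A density result in two-dimensional linearized elasticity, and applications. *Arch. Ration. Mech. Anal.* 167, 2003.

[5] A. Chambolle, F. Doveri. Continuity of Neumann linear elliptic problems on varying two-dimensional bounded open sets. *Comm. Partial Differential Equations* 22, 1997.

[6] A. Chambolle, F. Doveri. Minimizing movements of the Mumford and Shah energy. *Discrete Contin. Dynam. Systems* 3, 1997.

[7] G. Dal Maso, G. A. Francfort, R. Toader. Quasistatic crack growth in nonlinear elasticity. *Arch. Ration. Mech. Anal.* 176, 2005. Theorem numbers refer to arXiv:math/0401196.

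[8] G. Dal Maso, C. J. Larsen. Existence for wave equations on domains with arbitrary growing cracks. *Rend. Lincei Mat. Appl.* 22, 2011.

[9] G. Dal Maso, G. Lazzaroni. Quasistatic crack growth in finite elasticity with non-interpenetration. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 27, 2010.

[10] G. Dal Maso, R. Toader. A model for the quasi-static growth of brittle fractures: existence and approximation results. *Arch. Ration. Mech. Anal.* 162, 2002.

[11] M. Duflot. The extended finite element method in thermoelastic fracture mechanics. *Internat. J. Numer. Methods Engrg.* 74, 2008.

[12] L. C. Evans, R. F. Gariepy. Some remarks concerning quasiconvexity and strong convergence. *Proc. Roy. Soc. Edinburgh Sect. A* 106, 1987.

[13] G. A. Francfort, C. J. Larsen. Existence and convergence for quasi-static evolution in brittle fracture. *Comm. Pure Appl. Math.* 56, 2003.

[14] G. A. Francfort, J.-J. Marigo. Revisiting brittle fracture as an energy minimization problem. *J. Mech. Phys. Solids* 46, 1998.

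[15] M. Friedrich, F. Solombrino. Quasistatic crack growth in 2d-linearized elasticity. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 35, 2018.

[16] A. Giacomini, M. Ponsiglione. A Γ-convergence approach to stability of unilateral minimality properties in fracture mechanics and applications. *Arch. Ration. Mech. Anal.* 180, 2006.

[17] J. Kristensen. Lower semicontinuity in spaces of weakly differentiable functions. *Math. Ann.* 313, 1999.

[18] G. Lazzaroni, R. Rossi, M. Thomas, R. Toader. Rate-independent damage in thermo-viscoelastic materials with inertia. *J. Dynam. Differential Equations* 30, 2018.

[19] F. Murat. The Neumann sieve. In *Nonlinear Variational Problems (Isola d'Elba, 1983)*, Pitman, 1985.

[20] R. Rossi, T. Roubíček. Thermodynamics and analysis of rate-independent adhesive contact at small strains. *Nonlinear Anal.* 74, 2011.

[21] R. Rossi, M. Thomas. From an adhesive to a brittle delamination model in thermo-visco-elasticity. *ESAIM Control Optim. Calc. Var.* 21, 2015.

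[22] H. Zhang, M. Makki Alamdari, B. Shahbodagh, M. Vahab, C. Anitescu, T. Rabczuk, E. Atroshchenko. An extended deep energy method for thermo-mechanical crack propagation. arXiv:2610.09433, 2026.
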